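\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\si}{\sigma_{\iota}}

\title{A short proof that subgroups of simple groups are diverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\sigma(G)$ for the number of subgroups of a finite group $G$, and $\si(G)$ for their number up to isomorphism. We give a short proof of the theorem of Kassabov, Tyburski and Wilson that a simple group $L\not\cong\PSL_2(p^e)$ of Lie type and rank $r$ over $\F_{p^e}$ satisfies
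\[
 p^{(c-o(1))r^4e^2}\le \si(L)\le \sigma(L)\le p^{(1/4+o(1))r^4e^2},
\]
with $c=1/64$ for classical groups and $c=2^{-14}$ otherwise. In type $A$ both constants become $1/64$ as $r$ grows. The proof also covers the Suzuki groups, which were left open, and gives $\si(\Alt_k)\ge 2^{(1/16-o(1))k^2}$, which is sharp. The upper and lower bounds in Lie type come from one elementary fact: every $p$-group has a subgroup of small index that shares its derived subgroup with a subgroup on few generators.
\end{abstract}

\maketitle

\section{Introduction}

Kassabov, Tyburski and Wilson \cite{KTW} showed that finite simple groups contain a great many pairwise non-isomorphic subgroups. Their proof reconstructs rings and modules from commutation, computes adjoint rings of generic subgroups of Heisenberg groups, and treats several families of small rank one at a time. Here we replace these steps with two estimates that hold in all $p$-groups.

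{\bf Notation.} All groups are finite, $p$ is a prime, and $q=p^e$. A group $G$ has $\sigma(G)$ subgroups, which fall into $\si(G)$ isomorphism types, and $d(G)$ is its least number of generators. The rank of a group of Lie type ${}^tX_r(q)$ is the subscript $r$. Thus $\PSU_{r+1}(q)$ has rank $r$ and its matrices have entries in $\F_{q^2}$, while ${}^2B_2(q)$ has Sylow $2$-subgroups of order $q^2$. Implied constants are absolute, so all limits are uniform in $p$.

\begin{thm}\label{thm:main}
Let $L\not\cong\PSL_2(q)$ be a simple group of Lie type and rank $r$ over $\F_q$. Put $c=1/64$ if $L$ is classical, twisted or not, and $c=2^{-14}$ otherwise. Then
\[
 c\le\liminf_{re\to\infty}\frac{\log_p\si(L)}{r^4e^2}
 \le\limsup_{re\to\infty}\frac{\log_p\sigma(L)}{r^4e^2}\le\frac14 .
\]
For $L=\PSL_{r+1}(q)$, as $re\to\infty$,
\begin{equation}\label{eq:A}
 \log_p\si(L)\sim\log_p\sigma(L)\sim\frac14\left\lfloor\frac{(r+1)^2}{4}\right\rfloor^2e^2 .
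\end{equation}
In particular both sides are $(1/64+o(1))r^4e^2$ as $r\to\infty$. Furthermore,
\[
 \frac1{16}\le\liminf_{k\to\infty}\frac{\log_2\si(\Alt_k)}{k^2}
 \le\limsup_{k\to\infty}\frac{\log_2\sigma(\Alt_k)}{k^2}\le\frac58 .
\]
On abelian and sporadic simple groups, $\sigma$ and $\si$ are bounded.
\end{thm}

The last sentence is immediate. The original statement \cite[Theorem~1.1]{KTW} excludes the Suzuki groups. It has $2^{-100}$, $1/36$ and $\frac16\log_2 24\approx0.76$ in place of $2^{-14}$, $1/16$ and $5/8$, and its upper bound for $\Alt_k$ is due to Pyber \cite{Pyber}. Roney-Dougal and Tracey \cite{RT} have since proved that $\log_2\sigma(\Sym_k)\sim k^2/16$. We do not use their theorem, but it shows that our $1/16$ is optimal.

\begin{remark}\label{rem:typeA}
Two points about the upper constant $1/64$ in type $A$ need care. First, it is stated in \cite{KTW} for $re\to\infty$, but it is false for bounded $r$. For example, $\PSL_3(p^e)$ contains $\F_p^{2e}$ and so has at least $p^{e^2}$ subgroups, whereas $r^4e^2/64=e^2/4$. Formula \eqref{eq:A} gives the correct value in every range. Second, \cite[Corollary~2.4]{KTW} derives this constant from Wall's bound (Lemma~\ref{lem:wall} below), taking the unitriangular group to have order about $q^{r^2/4}$. That order is about $q^{r^2/2}$, for which Wall's bound gives only $1/16$. We therefore prove this upper bound by a different argument.
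\end{remark}

The two estimates for $p$-groups are as follows.

\begin{thm}\label{thm:p}
Let $P$ be a $p$-group of order at most $p^{\nu}$.
\begin{enumerate}
\item[(a)] Let $N\trianglelefteq P$, with $P/N$ elementary abelian of order $p^n$. If every element of $P\setminus N$ has at least $p^{\delta}$ conjugates, where $\delta>0$, then
\[
 \log_p\si(P)\ge n^2/4-O(\nu^2\delta^{-1/4}).
\]
\item[(b)] If every abelian section of $P$ has order at most $p^a$, then
\[
 \log_p\sigma(P)\le a^2/4+O(\nu^{7/4}).
\]
\end{enumerate}
\end{thm}

No result of \cite{KTW} is used. Apart from textbook material and the standard structure of groups of Lie type \cite{Carter,GLS,Suzuki,Ward}, we quote two theorems on generation.
\begin{enumerate}
\item[(AG)] Every finite group is generated by a solvable subgroup together with one element \cite{AG}.
\item[(KR)] A finite completely reducible linear group of dimension $m$, over any field, has a generating set of size at most $3m/2$ \cite{KR}.
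\end{enumerate}
They serve only to pass from Sylow subgroups to all subgroups in the upper bounds. The classification of finite simple groups enters nowhere else.

\subsection{Proof overview}

An element of $P$ can be named in at most $p^{\nu}$ ways, so naming $o(\nu)$ elements has no effect on a count of size $p^{\Theta(\nu^2)}$. Theorem~\ref{thm:sims} finds in any $p$-group a subgroup $G$ of small index, and a subgroup $K\le G$ on $o(\nu)$ generators, with $K'=G'$.

For the lower bound we apply this to $P$, and enlarge $K$ until its centralizer is small. A subgroup containing $KC_G(K)$ is determined by its action on $K$. So naming generators of $K$ recovers such a subgroup from its isomorphism type. The idea of marking a few elements for this purpose comes from \cite[Theorem~2.3]{KTW}.

For the upper bound we apply Theorem~\ref{thm:sims} to the subgroup being counted. Once $K$ is named, it remains to count abelian subgroups of $N_P(K)/K$. Naming a few more elements confines each of these to a single abelian section, in the manner of the container method of Kleitman and Winston \cite{KW}. The reduction to Sylow subgroups through (AG) follows Pyber \cite{Pyber}, and is also used in \cite{KTW}.

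\section{Sims Rank in Subgroups of Small Index}

The least number of generators of a subgroup $K\le G$ with $K'=G'$ is the \emph{Sims rank} of the $p$-group $G$; see \cite{Sims} and \cite[Chapter~5]{BNV}. It can be proportional to $\log_p|G|$, as when $G=A\rtimes C_p$ with $A$ a free $\F_pC_p$-module of large rank. In that example it drops to zero in a subgroup of index $p$. Something similar always happens.

\begin{thm}\label{thm:sims}
Let $H$ be a $p$-group of order at most $p^{\nu}$, and let $t$ be an integer with $2\le t\le\sqrt{\nu}$. Then there are subgroups $K\le G\le H$ with
\[
 |H:G|\le p^{t^3},\qquad d(K)\le 7\nu/t,\qquad K'=G'.
\]
\end{thm}

We need three known lemmas, whose short proofs we include. The first is \cite[Proposition~3.8]{BNV}. The other two are versions of the high-rank and low-rank lemmas in Sun's isomorphism test for $p$-groups \cite[Sections~3 and~4]{Sun}. The study of matrix spaces of low rank goes back to Flanders \cite{Flanders}.

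\begin{lemma}\label{lem:lift}
If $G$ is a $p$-group, $K\le G$ and $K'\gamma_3(G)=G'$, then $K'=G'$.
\end{lemma}
\begin{proof}
Work in the Lie ring with components $\Gamma_i=\gamma_i(G)/\gamma_{i+1}(G)$, and let $M_i$ be the image of $\gamma_i(K)$ in $\Gamma_i$. By hypothesis $M_2=\Gamma_2$. If $M_i=\Gamma_i$ with $i\ge2$, then the Jacobi identity gives
\[
 \Gamma_{i+1}=[[M_{i-1},M_1],\Gamma_1]\le[\Gamma_i,M_1]+[M_{i-1},\Gamma_2]\le M_{i+1}.
\]
So $K'$ covers $\Gamma_i$ for every $i\ge2$.
\end{proof}

\begin{lemma}\label{lem:high}
Let $\Lambda$ be a set of at most $p^{\nu}$ alternating forms on an $\F_p$-space $V$, and let $2\le t\le\sqrt\nu$. There is a subspace of dimension at most $5\nu/t$ on which no form in $\Lambda$ of rank at least $2t$ vanishes.
\end{lemma}
\begin{proof}
Choose $m=\lfloor4\nu/t\rfloor+1$ vectors independently at random. Suppose that a given form, of rank at least $2t$ and with radical $R$, vanishes on their span. Pick $t$ of the vectors whose span $S$ has the largest possible image in $V/R$. If this image has dimension $t$, the other vectors lie in $S^{\perp}$. If not, they lie in $S+R$. In both cases they lie in a subspace of codimension at least $t$ that depends only on the picked vectors. The probability of this is at most $\binom mt p^{-t(m-t)}\le p^{t^2-mt/2}<p^{-\nu}$. Now sum over $\Lambda$.
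\end{proof}

\begin{lemma}\label{lem:low}
Let $\Lambda$ be a linear space of alternating forms on $V$, all of rank less than $2t$. Then they all vanish on one subspace of codimension at most $t^2$.
\end{lemma}
\begin{proof}
Let $\lambda\in\Lambda$ have the largest rank $\rho>0$, and let $R$ be its radical. We claim that every $\mu\in\Lambda$ has rank less than $\rho$ on $R$. Otherwise $V=S\oplus S_0$, where $S\le R$ has dimension $\rho$ and is nondegenerate for $\mu$, and $S_0$ is the radical of $\mu$. This sum is orthogonal for $\lambda+\mu$, which is nondegenerate on $S$ and nonzero on $S_0$. So $\lambda+\mu$ has rank greater than $\rho$, a contradiction. Now replace $V$ with $R$ and repeat. The total codimension is at most $(2t-2)+(2t-4)+\dots\le t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sims}]
Put $T=\nu/t^3$. Choose $G\le H$ to maximize $|G|^T/|G'|$, a measure in the spirit of Chermak and Delgado \cite{CD}. Comparison with $H$ gives $|H:G|^T\le p^{\nu}$, so $|H:G|\le p^{t^3}$. Comparison with a subgroup $J\le G$ gives
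\begin{equation}\label{eq:stable}
 |G':J'|\le|G:J|^T .
\end{equation}

Let $\Lambda=\Hom(G'/\gamma_3(G),\F_p)$. Identify $\lambda\in\Lambda$ with the alternating form $\lambda([x,y])$ on $V=G/\Phi(G)$. For $K\le G$ let $\Lambda(K)$ be the space of forms in $\Lambda$ that vanish on the image of $K$. Equivalently,
\[
 \Lambda(K)=\Hom(G'/K'\gamma_3(G),\F_p).
\]

By Lemma~\ref{lem:high} there is $K_0\le G$ with $d(K_0)\le5\nu/t$ such that every form in $\Lambda(K_0)$ has rank less than $2t$. By Lemma~\ref{lem:low} there is $J\le G$ of index at most $p^{t^2}$ with $\Lambda(K_0)\le\Lambda(J)$. Then \eqref{eq:stable} gives
\[
 \dim\Lambda(K_0)\le\log_p|G':J'|\le Tt^2=\nu/t .
\]
Any nonzero form is removed from $\Lambda(K_0)$ by adjoining two suitable elements to $K_0$. So adjoining at most $2\nu/t$ elements gives $K$ with $\Lambda(K)=0$. Thus $K'\gamma_3(G)=G'$, and Lemma~\ref{lem:lift} applies.
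\end{proof}

\section{General $p$-groups}

We use repeatedly that $\F_p^n$ has at least $p^{\lfloor n^2/4\rfloor}$ subspaces.

\subsection{Isomorphism types; Proof of Theorem~\ref{thm:p}(a)}

\begin{lemma}\label{lem:rigid}
If $K\trianglelefteq G$, then $\si(G)\ge\sigma\bigl(G/KC_G(K)\bigr)\big/|G|^{d(K)}$.
\end{lemma}
\begin{proof}
Let $H_1,H_2,\dots$ be isomorphic subgroups containing $KC_G(K)$, and choose isomorphisms $\phi_i\colon H_i\to H_1$. There are at most $|G|^{d(K)}$ possibilities for $\phi_i|_K$, so it suffices to show that $\phi_i|_K=\phi_j|_K$ forces $H_i=H_j$. In that case $\phi=\phi_j^{-1}\phi_i$ fixes $K$ pointwise. Hence $k^{\phi(x)}=\phi(k^x)=k^x$ for all $x\in H_i$ and $k\in K$. So $\phi(x)\in C_G(K)x\subseteq H_i$, and $H_j=H_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}(a)]
The claim is trivial unless $n>0$ and $\delta\ge16$. Put $t=\lfloor\delta^{1/4}\rfloor$, so that $t\ge2$ and $t^4\le\delta\le\nu$. Take $K\le G\le P$ from Theorem~\ref{thm:sims}.

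Each $x\in P\setminus N$ has $|G:C_G(x)|\ge p^{\delta-t^3}\ge p^t$. So $x$ commutes with $\lceil\nu/t\rceil$ random elements of $G$ with probability at most $p^{-\nu}$. There are fewer than $p^\nu$ such $x$. By adjoining $\lceil\nu/t\rceil$ suitable elements to $K$, we may therefore assume that $C_G(K)\le N$. We still have $d(K)=O(\nu/t)$, and $K\trianglelefteq G$ because $K\ge G'$.

Now $G/KC_G(K)$ maps onto $G/K(G\cap N)$. This is elementary abelian of rank at least $n-t^3-d(K)=n-O(\nu/t)$. Lemma~\ref{lem:rigid} gives $\log_p\si(G)\ge n^2/4-O(\nu^2/t)$.
\end{proof}

\subsection{Subgroups; Proof of Theorem~\ref{thm:p}(b)}

We begin with a weak form of a bound of Wall \cite{Wall}.

\begin{lemma}\label{lem:wall}
A $p$-group of order at most $p^a$ has at most $2^{a+1}p^{a^2/4}$ subgroups.
\end{lemma}
\begin{proof}
A group of order $p^j$ has at least $(p^j/2)^j$ generating $j$-tuples: choose each entry outside the subgroup generated by the earlier ones, for as long as that subgroup is proper. So there are at most $2^jp^{j(a-j)}$ subgroups of order $p^j$.
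\end{proof}

\begin{prop}\label{prop:abelian}
Let $Q$ be a $p$-group of order at most $p^{\nu}$ whose abelian sections have order at most $p^a$. Then $Q$ has at most $p^{a^2/4+O(\nu^{3/2})}$ abelian subgroups.
\end{prop}
\begin{proof}
Let $A$ be a noncentral abelian subgroup of a $p$-group $Y$. Choose $x\in A$ with the most $Y$-conjugates, say $p^b$, and put $C=C_Y(x)\ge A$. Since $C<Y$, there is $y\in N_Y(C)\setminus C$. Both $x$ and $x^y$ lie in $Z(C)$, and hence so does $z=x^yx^{-1}\neq1$.

We claim that \emph{each $h\in A$ has fewer than $p^b$ conjugates in $C/\langle z\rangle$.} This is clear unless $|h^C|=p^b$. In that case $(hx)^C=h^Cx$ also has size $p^b$. By the choice of $x$, both $h^C$ and $h^Cx$ are then classes of $Y$. So $h^C$ contains both $h^y$ and $(hx)^yx^{-1}=h^yz$. These are distinct but congruent modulo $\langle z\rangle$, which proves the claim.

Given an abelian subgroup $A\le Q$, start with $Y=Q$ and repeat the step
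\[
 (Y,A)\longmapsto\bigl(C/\langle z\rangle,\ A\langle z\rangle/\langle z\rangle\bigr)
\]
until $A$ is central. Each step divides $|Y|$ by at least $p^b$, and $b$ strictly decreases. So the number $s$ of steps satisfies $s(s+1)/2\le\nu$.

The $s$ pairs $(x,z)$ can be chosen in at most $p^{2\nu s}$ ways, and they determine all the groups $Y$. The last $A$ lies in the center of the last $Y$, which is an abelian section of $Q$. Lemma~\ref{lem:wall} leaves $p^{a^2/4+O(\nu)}$ choices for it. Each step can be undone in at most $p^{\nu}$ ways, because $A$ is the kernel of a linear character of the abelian group $A\langle z\rangle$. As $s\le\sqrt{2\nu}$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}(b)]
We may assume $\nu\ge16$. Apply Theorem~\ref{thm:sims} to each $H\le P$, with $t=\lfloor\nu^{1/4}\rfloor$. Then $H$ is determined by at most $7\nu/t$ generators of $K$, the abelian subgroup $G/K$ of $N_P(K)/K$, and at most $t^3$ further elements. The elements can be chosen in $p^{O(\nu^{7/4})}$ ways, and Proposition~\ref{prop:abelian} counts the choices of $G/K$.
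\end{proof}

\section{Classical Groups}\label{sec:classical}

\begin{thm}\label{thm:classical}
Theorem~\ref{thm:main} holds for the classical groups.
\end{thm}

The next two lemmas also apply to exceptional groups. Let $U$ be a Sylow $p$-subgroup of $L$. Its order is at most $q^{|\Phi^+|}$, where $\Phi^+$ is the set of positive roots of the untwisted root system. In particular, Theorem~\ref{thm:p} applies to subgroups of $U$ with $\nu=O(r^2e)$.

\begin{lemma}\label{lem:reduce}
If the abelian sections of $U$ have order at most $q^f$, then, as $re\to\infty$,
\[
 \log_p\sigma(L)\le f^2e^2/4+o(r^4e^2).
\]
\end{lemma}
\begin{proof}
Write $L$ as the quotient of a group $\tilde L\le\GL_m(\overline{\F}_p)$ by a central $p'$-subgroup, with $m=O(r)$. For this use the natural module if $L$ is classical, and the adjoint module otherwise. By (AG) and Hall's theorem, a subgroup of $\tilde L$ is generated by one element, a $p$-subgroup and a $p'$-subgroup. The $p$-subgroup is conjugate into $U$. The $p'$-subgroup is completely reducible, so it needs at most $3m/2$ generators by (KR). Hence
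\[
 \sigma(L)\le|\tilde L|^{2+3m/2}\sigma(U)\le p^{O(r^3e)}\sigma(U),
\]
and Theorem~\ref{thm:p}(b) finishes the proof.
\end{proof}

Suppose that $L$ is untwisted. Call a set $\{\alpha,\beta,\alpha+\beta\}\subseteq\Phi^+$ a \emph{triangle} if the structure constant $N_{\alpha\beta}$ is prime to $p$. Recall that $N_{\alpha\beta}=\pm1$ if $\alpha-\beta$ is not a root.

\begin{lemma}\label{lem:triangle}
If every triangle-free subset of $\Phi^+$ has at most $f$ elements, then the abelian sections of $U$ have order at most $q^f$.
\end{lemma}
\begin{proof}
Choose a linear functional $w$ that is positive and injective on $\Phi^+$. Let $U_\alpha$ be the product of the root subgroups $X_\gamma$ with $w(\gamma)\ge w(\alpha)$. The $U_\alpha$ form a normal series of $U$ with factors $X_\alpha\cong\F_q$. For $Y\le U$ let $Y_\alpha\le\F_q$ be the image of $Y\cap U_\alpha$, so that $|Y|=\prod_\alpha|Y_\alpha|$.

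For a triangle, Chevalley's commutator formula gives $Y_\alpha Y_\beta\subseteq(Y')_{\alpha+\beta}$. If $Y_\alpha\ne0$, this implies $\dim(Y')_{\alpha+\beta}\ge\dim Y_\beta$, with dimensions taken over $\F_p$. So each of the sets
\[
 \Psi_j=\{\alpha\in\Phi^+ : \dim(Y')_\alpha<j\le\dim Y_\alpha\}\qquad(1\le j\le e)
\]
is triangle-free. Hence $\log_p|Y:Y'|=\sum_j|\Psi_j|\le fe$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
\emph{Upper bounds.} Every classical root system has $|\Phi^+|\le r^2$, so Lemma~\ref{lem:reduce} gives the constant $1/4$. In type $A_r$ the positive roots are the edges of the complete graph on $r+1$ vertices, and triangles have their usual meaning. By Mantel's theorem, a triangle-free graph on $r+1$ vertices has at most $\lfloor(r+1)^2/4\rfloor$ edges. Lemmas~\ref{lem:triangle} and~\ref{lem:reduce} now give the upper bound in \eqref{eq:A}.

\emph{Lower bounds.} We apply Theorem~\ref{thm:p}(a), in each case with $n\ge r^2e/4$ and with $\delta$ at least a constant multiple of $re$. The error term is then $o(r^4e^2)$, and we obtain $c=1/64$.

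In $\PSL_{r+1}(q)$, where $r\ge2$, let $P$ be the block unitriangular group with diagonal blocks of sizes $k_1,k_2,k_3\ge1$, where $k_2=\lfloor(r+1)/2\rfloor$ and $|k_1-k_3|\le1$. Let $N$ be the corner block. Elements with superdiagonal blocks $(X_1,X_2)$ and $(Y_1,Y_2)$ have commutator $X_1Y_2-Y_1X_2\in N$. So we may take
\[
 \delta=\min(k_1,k_3)e,\qquad n=k_2(k_1+k_3)e=\lfloor(r+1)^2/4\rfloor e .
\]
This also completes the proof of \eqref{eq:A}.

In type $B_2=C_2$, the quotient of $U$ by the highest root subgroup is the group $P$ just used for $\PSL_3(q)$. So it has, and hence $U$ has, $n=2e$ and $\delta=e$.

In the remaining cases, let the natural module have dimension $m$ over $F=\F_q$ or $\F_{q^2}$. When $p=2$ we regard $B_r(q)$ as $C_r(q)$. Let $P$ be the unipotent radical of the stabilizer of a totally singular $k$-space $W$, and let $B$ be the nondegenerate form induced on $W^\perp/W$. Then $P$ has a central subgroup $N$ of $k\times k$ matrices, with $P/N\cong(W^\perp/W)^k$. Elements lying over $(u_i)$ and $(v_i)$ have a commutator whose $(i,j)$ entry is, up to sign,
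\[
 B(u_i,v_j)-B(v_i,u_j).
\]
If $u_i\ne0$, take $v_i=0$ and vary the other $v_j$. This gives at least $|F|^{k-1}$ conjugates. In the unitary case the $(i,i)$ entry also takes $q$ values as $v_i$ varies. We choose $k$ as follows.
\begin{itemize}
\item For symplectic and orthogonal groups with $r\ge3$, take $k=\lceil r/2\rceil\ge2$. Then $\delta=(k-1)e$ and $n=k(m-2k)e\ge2\lfloor r^2/4\rfloor e\ge r^2e/4$.
\item For unitary groups, where $m=r+1\ge3$, take $k\ge1$ with $|2k-m/2|\le1$. Then $\delta=ke$ and $n=2k(m-2k)e\ge(m^2/4-1)e\ge r^2e/4$.\qedhere
\end{itemize}
\end{proof}

\section{Alternating groups}

\begin{thm}\label{thm:alt}
We have $k^2/16-O(k^{3/2})\le\log_2\si(\Alt_k)$ and $\log_2\sigma(\Alt_k)\le(5/8+o(1))k^2$.
\end{thm}
\begin{proof}
For the lower bound we use a direct power of $D_8=\langle x,y\rangle\le\Sym_4$, a group suggested in \cite[Section~5]{KTW}. Let $s$ be the largest integer with $4s^2+2\le k$. Then $G=D_8^{s^2}$ embeds in $\Sym_{k-2}$, and so in $\Alt_k$. Arrange the factors of $G$ in an $s\times s$ grid. Let $x_i$ equal $x$ in row $i$ and $1$ elsewhere, and let $y_j$ equal $y$ in column $j$ and $1$ elsewhere. Let $K$ be generated by these $2s$ elements.

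The commutator $[x_i,y_j]$ generates the center of the $(i,j)$ factor. So $K$ contains $\Phi(G)=Z(G)=C_G(K)$. Thus $K\trianglelefteq G$, and $G/K$ is elementary abelian of rank at least $2s^2-2s$. By Lemma~\ref{lem:rigid},
\[
 \log_2\si(G)\ge(s^2-s)^2-6s^3=k^2/16-O(k^{3/2}).
\]

For the upper bound we follow Pyber's approach. By (AG) and Hall's theorem, a subgroup of $\Sym_k$ is generated by one element, an $\ell$-subgroup for each prime $\ell\le\sqrt k$, and a solvable group $R$ whose order has no such prime factor. The nontrivial orbits of $R$ have prime length greater than $\sqrt k$, so there are at most $\sqrt k$ of them. On each one, $R$ induces a solvable transitive group of prime degree, which has order less than $k^2$. Hence $d(R)\le2\sqrt k\log_2k$.

So the extra element, the group $R$, and a Sylow subgroup of $\Sym_k$ containing each $\ell$-subgroup can be chosen in $2^{o(k^2)}$ ways. A Sylow $\ell$-subgroup has order at most $\ell^{k/(\ell-1)}$. Using Lemma~\ref{lem:wall}, and $\log_2(2j+1)\le2\sqrt j$ for the odd primes $\ell=2j+1$, we get
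\[
 \limsup_{k\to\infty}\frac{\log_2\sigma(\Sym_k)}{k^2}\le\frac14\sum_\ell\frac{\log_2\ell}{(\ell-1)^2}
 \le\frac14\Bigl(1+\frac12\sum_{j\ge1}j^{-3/2}\Bigr)\le\frac58 .\qedhere
\]
\end{proof}

\section{Exceptional Groups}

Here $r\le8$, so $e\to\infty$.

\subsection{Lower bounds}

It suffices to apply Theorem~\ref{thm:p}(a) with $n\ge e$ and $\delta\ge e-1$. This gives $\log_p\si(L)\ge(1/4-o(1))e^2$, and $1/4\ge2^{-14}r^4$.

Unless $L$ is a Suzuki or Ree group, its long root subgroups for a subsystem of type $A_2$ give a copy of the $3\times3$ unitriangular group over $\F_q$. This has $n=2e$ and $\delta=e$.

In ${}^2B_2(q)$ and ${}^2G_2(q)$ take $P=U$ and $N=\Phi(U)$, which has index $q$. The order of $U$ is $q^2$ or $q^3$ respectively. Every element of $U\setminus\Phi(U)$ has a centralizer of order $pq$ \cite{Suzuki,Ward}, and so has at least $q/p$ conjugates in $U$. Finally, ${}^2F_4(q)$ contains ${}^2B_2(q)$.

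\subsection{Upper bounds}

By Lemma~\ref{lem:reduce}, it suffices to show that the abelian sections of $U$ have order at most $q^{r^2}$. Already $|U|\le q^{r^2}$ unless $L$ is $G_2(q)$, $F_4(q)$, $E_7(q)$ or $E_8(q)$. For these four we use Lemma~\ref{lem:triangle}.

Consider an irreducible simply laced root system of rank $r$ and Coxeter number $h$, with roots of squared length $2$. A positive root $\alpha$ is non-orthogonal to $2h-4$ other positive roots. These fall into $h-2$ pairs, each forming a triangle with $\alpha$. So the Gram matrix $M$ of a triangle-free set $\Psi$ satisfies $\tr M^2\le(4+h-2)|\Psi|$. Also $\tr M=2|\Psi|$, and $M$ is symmetric of rank at most $r$, so $(\tr M)^2\le r\tr M^2$. Therefore
\[
 |\Psi|\le r(h+2)/4 .
\]
This gives $35\le7^2$ for $E_7$, and $64=8^2$ for $E_8$. In $F_4$ the long roots and the short roots each form a system of type $D_4$, whose triangles have structure constants $\pm1$ in $F_4$. So $|\Psi|\le8+8=4^2$.

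In $G_2$, let $\alpha$ be the short simple root and $\beta$ the long one. The set $\{\beta,3\alpha+\beta,3\alpha+2\beta\}$ is always a triangle. For odd $p$, so is $\{\alpha,\alpha+\beta,2\alpha+\beta\}$, with structure constant $\pm2$. For $p=2$, so are $\{\alpha,\beta,\alpha+\beta\}$ and $\{\alpha,2\alpha+\beta,3\alpha+\beta\}$, with constants $\pm1$ and $\pm3$. In either case no root lies in every triangle, so $|\Psi|\le6-2=2^2$.

Together with Theorems~\ref{thm:classical} and~\ref{thm:alt}, this proves Theorem~\ref{thm:main}.\qed

\end{document}
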